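\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\Cscr{\mathcal C}
\def\Nscr{\mathcal N}
\def\Oscr{\mathcal O}
\def\Wscr{\mathcal W}
\def\g{\mathfrak g}
\def\quot{/\!\!/}
\def\pr{\mathrm{pr}}
\def\RG{R\Gamma}
\def\Ch{\check C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\gldim}{gl\,dim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\title[Global dimension of differential operators]{The global dimension of rings of differential operators on reductive quotients}
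\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine when the ring of differential operators on a quotient $X\quot G$ has finite global dimension, for every $2$-large action of a complex reductive group on a smooth affine variety. This happens precisely when all stabilizers are finite. For a given simple group the criterion covers all but finitely many representations, up to trivial summands.

We apply it to toric and determinantal varieties, binary forms, irreducible representations of simple groups and invariants of matrices. The obstruction is a periodicity theorem: if the origin is the only closed orbit of a representation with infinite stabilizer, then the self-extensions of the ring of invariants repeat the cohomology of the link, with period twice the dimension of the quotient.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

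\section{Introduction}
This paper is concerned with the homological regularity of rings of differential operators on rings of invariants. The background is recalled in \S\ref{s:background}--\S\ref{s:large}. The criterion for regularity is stated in \S\ref{s:general} and applied in \S\ref{s:applications}. The computation on which it rests is stated in \S\ref{s:periodicity}.

We work over $\CC$. Reductive groups may be disconnected, modules are left modules unless otherwise specified, and singular cohomology has complex coefficients. For an affine variety $Z$ we write $D(Z)$ for Grothendieck's ring of differential operators on $\CC[Z]$.

\subsection{Preliminaries on differential operators}\label{s:background}
If $Z$ is smooth then $\gldim D(Z)=\dim Z$ \cite{Chase,Roos}. In contrast with Serre's theorem for $\CC[Z]$, finiteness of $\gldim D(Z)$ does not imply smoothness. It holds for cuspidal curves \cite{SS}. It also holds for $Z=V/G$ with $G\subset\GL(V)$ finite and without pseudo-reflections, since then $D(Z)=D(V)^G$ \cite{Levasseur} is Morita equivalent to $D(V)\rtimes G$.

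This raises the problem of deciding when $\gldim D(X\quot G)$ is finite for an arbitrary reductive group $G$. The ring is known to be noetherian in great generality \cite{LS,Sch95}. For tori, the global dimension of rings of invariant differential operators was studied by Musson and Van den Bergh \cite{MVdB}. Over a perfect field of positive characteristic Faber, Muller and Smith proved that $\gldim D(Z)<\infty$ for every normal affine toric variety \cite{FMS}. For the classical rings of invariants, Levasseur and Stafford \cite{LS} identified $D(Z)$ with a primitive factor of an enveloping algebra, which relates the problem to the one considered in \cite{HS}. We are not aware of an earlier criterion for general non-abelian groups.

\subsection{Large actions}\label{s:large}
Let $G$ be a reductive group acting on a smooth irreducible affine variety $X$, with quotient map $\pi:X\to Z=X\quot G$. We always replace $G$ by its image in the automorphism group of $X$, so that \emph{actions are faithful}. Let $X_\pr$ be the set of points with closed orbit and trivial stabilizer. It is a principal $G$-bundle over an open subset $Z_\pr\subset Z$, and $X_\pr=\pi^{-1}(Z_\pr)$. Let $X_{(r)}$ be the set of points whose stabilizer has dimension $r$. The following notion is due to Schwarz.

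\begin{definition}\label{d:large}
The action is \emph{$2$-large} if $\codim(X-X_\pr)\ge2$ and $\codim X_{(r)}\ge r+2$ for all $r\ge1$.
\end{definition}

For a finite linear group this says that there are no pseudo-reflections. If $G$ is connected and simple then only finitely many representations $V$ with $V^G=0$ fail to be $2$-large \cite[Cor.~11.6]{Sch95}.

\subsection{General results}\label{s:general}
Our main result solves the problem for $2$-large actions.

\begin{theorem}[See \S\ref{s:proofmain} below]\label{t:main}
Assume that the action of $G$ on $X$ is $2$-large and put $Z=X\quot G$. The following are equivalent.
\begin{enumerate}
\item $D(Z)$ has finite global dimension.
\item $\CC[Z]$ has finite projective dimension over $D(Z)$.
\item Every point of $X$ has finite stabilizer.
\end{enumerate}
In particular, for a $2$-large representation $V$ one has $\gldim D(V\quot G)<\infty$ if and only if $G$ is finite.
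\end{theorem}

The obstruction is local. Call two pointed varieties \emph{\'etale equivalent} if the marked points have a common \'etale neighborhood.

\begin{theorem}[See \S\ref{s:prooflocal} below]\label{t:local}
Let $Z$ be an affine variety. Assume that for some $z\in Z$ the pair $(Z,z)$ is \'etale equivalent to $(V\quot G,0)$, where $V$ is a $2$-large representation and $\dim G>0$. Then $\CC[Z]$ has infinite flat dimension over $D(Z)$.
\end{theorem}

We do not treat those quotients of small representations which have no $2$-large local model.

\subsection{Applications to specific quotients}\label{s:applications}
In the following families no largeness hypothesis remains.

\begin{corollary}[See \S\ref{s:simple} below]\label{c:simple}
Let $V$ be any representation of $G=\SL_2$, or an irreducible representation of a connected simple group $G$. Then $\gldim D(V\quot G)<\infty$ if and only if $\CC[V]^G$ is a polynomial ring.
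\end{corollary}

\begin{corollary}[See \S\ref{s:simple} below]\label{c:adjoint}
Let $G$ be connected and simple with Lie algebra $\g$, and let $r\ge2$, with $r\ge3$ if $G$ has rank one. Then $D(\g^r\quot G)$ and $D(G^r\quot G)$ have infinite global dimension, the action being simultaneous conjugation.
\end{corollary}

The next two statements concern the rings studied in \cite{LS,MVdB}, where individual cases can also be approached by the methods of those papers. The first shows that the theorem of \cite{FMS} has no analogue in characteristic zero outside the simplicial case.

\begin{corollary}[See \S\ref{s:toric} below]\label{c:toric}
A normal affine toric variety $Z$ satisfies $\gldim D(Z)<\infty$ if and only if it is simplicial.
\end{corollary}

\begin{corollary}[See \S\ref{s:classical} below]\label{c:classical}
One has $\gldim D(Z)=\infty$ if $Z$ is one of the following varieties:
\begin{enumerate}
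\item the $k\times l$ matrices of rank $\le m$, with $1\le m<\min(k,l)$;
\item the symmetric $k\times k$ matrices of rank $\le m$, with $2\le m<k$;
\item the skew-symmetric $k\times k$ matrices of rank $\le 2m$, with $2\le 2m\le k-2$;
\item the Pl\"ucker cone over $\operatorname{Gr}(m,k)$, with $2\le m\le k-2$.
\end{enumerate}
\end{corollary}

\subsection{Periodicity}\label{s:periodicity}
The results above are deduced from an exact computation.

\begin{theorem}[See \S\ref{s:isolated} below]\label{t:periodic}
Let $V$ be a $2$-large representation of $G$ with $\dim G>0$, and assume that all points outside the nullcone have finite stabilizer. Put $Z=V\quot G$, $R=\CC[Z]$ and $d=\dim Z$. Then for $q\ge0$ and $0\le j<2d$ one has
\[
\Ext^{2dq+j}_{D(Z)}(R,R)\cong H^j(Z-\{0\}).
\]
\end{theorem}

For finite $G$ these $\Ext$ groups vanish in positive degrees. The difference comes from a single connecting map. In both cases local duality, applied to $V$ and to $V^*$, gives a long exact sequence
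\[
\cdots\to\Ext^{i-2d}(R,R)\to\Ext^i(R,R)\to H^i(Z-\{0\})\to\Ext^{i+1-2d}(R,R)\to\cdots.
\]
The connecting map for $i=2d-1$ is computed by degenerating a general orbit into the nullcone. If $G$ is finite then the limit is the origin. Otherwise the limit has positive dimension, and we show that this forces the map to vanish. The use of equivariant $D$-modules to study local cohomology along the nullcone goes back to Van den Bergh \cite{VdB}.

\section{Equivariant $D$-modules}\label{s:equivariant}
The material in this section is essentially standard (see \cite{BL,Sch95}). We give it in the form in which it will be used.

\subsection{Preliminaries}\label{s:prelim}
Let $X$ be $2$-large. Put $D=D(X)$, $\Oscr=\CC[X]$ and $R=\Oscr^G$. Let $\tau:\g\to D$ be the derivative of the action on $\Oscr$ and let $\mu:T^*X\to\g^*$ be the moment map. Put
\[
A=(D/D\tau(\g))^G .
\]
Since $G$ is reductive, $(D\tau(\g))^G=(\tau(\g)D)^G$.

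Let $\Wscr$ be the category of $D$-modules with a compatible rational $G$-action. Let $\Cscr\subset\Wscr$ be the full subcategory of those on which the derivative of the action is given by $\tau$. For a finite dimensional representation $W$ put $P(W)=D\otimes_{U(\g)}W\in\Cscr$. Then
\[
\Hom_\Cscr(P(W),M)=\Hom_G(W,M),
\]
so the $P(W)$ are projective generators of $\Cscr$. The functor $M\mapsto M^G$ is an exact functor from $\Cscr$ to $A$-modules.

The part of $\mu^{-1}(0)$ over $X_{(r)}$ has dimension $\dim X_{(r)}+\dim X-\dim G+r$. Hence $\mu^{-1}(0)$ is a complete intersection of codimension $\dim G$, all of whose components dominate $X$. The Chevalley--Eilenberg complex $D\otimes\wedge^\bullet\g\otimes W$ has a Koszul complex as its associated graded complex, so we obtain
\begin{equation}\label{e:flat}
\Tor_i^{U(\g)}(D,W)=0\quad(i>0),\qquad \gr P(W)=\CC[\mu^{-1}(0)]\otimes W.
\end{equation}
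In particular $A$ is noetherian and torsion free over $R$.

\begin{theorem}[Schwarz]\label{t:schwarz}
The natural map $A\to D(Z)$ is an isomorphism.
\end{theorem}
\begin{proof}
Surjectivity for $2$-large actions is \cite[Lemma~9.7, Prop.~8.15]{Sch95}; see also \cite[\S5]{Sch14}. The map is an isomorphism over $Z_\pr$, so it is injective since $A$ is torsion free.
\end{proof}

\begin{lemma}\label{l:simple}
If $M,M'$ are non-isomorphic simple objects of $\Cscr$ then $\Hom_A(M^G,M'^G)=0$.
\end{lemma}
\begin{proof}
Let $\Gamma\subset M\oplus M'$ be the graph of a non-zero homomorphism. Then $D\Gamma$ is a subobject with $(D\Gamma)^G=D^G\Gamma=\Gamma$. Since $M'^G\neq0$, it does not contain $M'$. So it is the graph of a non-zero morphism $M\to M'$, which is impossible.
\end{proof}

\begin{lemma}\label{l:finite}
If all stabilizers in $X$ are finite then $(-)^G$ is an equivalence from $\Cscr$ to the category of $A$-modules, and $\gldim A<\infty$.
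\end{lemma}
\begin{proof}
For the first claim we must show that $M^G\ne0$ if $0\ne M\in\Cscr$. Choose $x\in X$ with $M_x\neq0$. Its orbit is closed. Let $H=G_x$ and let $S$ be a connected affine Luna slice at $x$ \cite{Luna}. The pullback of $M$ to $G\times^HS$ corresponds to a non-zero $D(S)\rtimes H$-module $M_S$, and $M_S^H=\CC[S]^H\otimes_RM^G$. Since $X_\pr$ is dense, $H$ acts faithfully on $S$. The units of $D(S)$ are functions, so $H$ acts on the simple ring $D(S)$ by outer automorphisms. Hence $D(S)\rtimes H$ is simple \cite[Thm~2.3]{Mont}. It is therefore generated as an ideal by the averaging idempotent, and so $M_S^H\ne0$.

For the second claim note that $\mu^{-1}(0)$ is now a vector bundle over $X$, and hence smooth. Give a finitely generated $M\in\Cscr$ a $G$-stable good filtration. By \eqref{e:flat} it has a filtered resolution by objects $P(W)$ whose associated graded complex is a free resolution of $\gr M$ over $\CC[\mu^{-1}(0)]$. Let $K$ be the syzygy at step $\dim\mu^{-1}(0)$. Then $\gr K$ is projective, and hence equivariantly projective as $G$ is reductive. The spectral sequence of the filtered complex computing $\Ext_\Cscr(K,-)$ shows that $\Ext^1_\Cscr(K,-)$ vanishes on finitely generated objects. So $K$ is projective.
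\end{proof}

\subsection{Comparison of extensions}
\begin{lemma}\label{l:lowest}
Let $M,M'\in\Cscr$ with $M$ finitely generated, and assume that $\Ext^i_D(M,M')=0$ for $i<c$. Then $\Ext^i_\Cscr(M,M')=0$ for $i<c$, and the forgetful map $\Ext^c_\Cscr(M,M')\to\Ext^c_D(M,M')^G$ is bijective.
\end{lemma}
\begin{proof}
On an object of $\Wscr$, the derivative of the $G$-action minus $\tau$ is a $D$-linear action of $\g$. Taking coinvariants for this action is left adjoint to the exact inclusion $\Cscr\subset\Wscr$. By \eqref{e:flat} the projective generators $D\otimes W$ of $\Wscr$ have no higher $\g$-homology. So the derived functors of the left adjoint are the $\g$-homology functors. On $M\in\Cscr$ the action is zero, and they take the values $H_q(\g)\otimes M$. We obtain a spectral sequence
\[
\Ext^p_\Cscr(H_q(\g)\otimes M,M')\Rightarrow\Ext_\Wscr^{p+q}(M,M')=\Ext_D^{p+q}(M,M')^G .
\]
Here $H_q(\g)$ is a representation of the component group of $G$. The hypothesis on $M$ is inherited by $F\otimes M$ for every finite dimensional representation $F$ of that group. The lemma follows by induction on the degree, for all $F\otimes M$ simultaneously.
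\end{proof}

\subsection{Local cohomology}\label{s:localcoh}
Let $C\subset Z$ be the zero set of $f_1,\ldots,f_s\in R$. The powers of an element of $R$ form an Ore set in $D$ and in $A$. Hence the \v Cech complex
\[
\Ch_{Z-C}M=\Bigl(\bigoplus_iM_{f_i}\to\bigoplus_{i<j}M_{f_if_j}\to\cdots\Bigr)
\]
and the functorial distinguished triangle
\begin{equation}\label{e:triangle}
\RG_CM\to M\to\Ch_{Z-C}M\to
\end{equation}
are defined for complexes over $\Cscr$, and for complexes of left or right $A$-modules. They commute with $(-)^G$. Localization at $f$ is exact and has an exact right adjoint. Therefore
\begin{equation}\label{e:adjunction}
\Ext^*_A(M,M'_f)=\Ext^*_{A_f}(M_f,M'_f),
\end{equation}
and similarly in $\Cscr$. In particular, if $M_{f_i}=0$ for all $i$ then
\begin{equation}\label{e:torsion}
\Ext^*_A(M,M')=\Ext^*_A(M,\RG_CM').
\end{equation}

\begin{lemma}\label{l:derham}
Let $X=V$ be a representation, and let $U\subset Z$ be an open subset such that all stabilizers in $\pi^{-1}(U)$ are finite. Then taking invariants gives an isomorphism
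\[
\Ext^i_\Cscr(\Oscr,\Ch_U\Oscr)\cong\Ext^i_A(R,\Ch_UR),
\]
and both sides are isomorphic to $H^i(U)$.
\end{lemma}
\begin{proof}
The first claim follows by applying \eqref{e:adjunction} and Lemma \ref{l:finite} to each term of the \v Cech complex.

For $M\in\Cscr$ consider the Cartan complex
\[
\bigoplus_{p,q}(\wedge^pV^*\otimes S^q\g^*\otimes M)^G,
\]
graded by $p+2q$, with differential $d_{\mathrm{dR}}-\sum_au_a\iota_{\tau(\xi_a)}$. Here $(\xi_a)$ and $(u_a)$ are dual bases of $\g$ and $\g^*$. By the Yoneda lemma it equals $\Hom_\Cscr(P_\bullet,M)$ for a complex $P_\bullet$ with
\[
P_i=\bigoplus_{p+2q=i}P(\wedge^pV\otimes S^q\g),\qquad H_0(P_\bullet)=\Oscr .
\]
Place $\wedge^pV\otimes S^q\g$ in filtration degree $p+q$. By \eqref{e:flat}, $\gr P_\bullet$ is the Tate complex of $\CC[V]$ over $\CC[\mu^{-1}(0)]$. Both rings are quotients of $\CC[T^*V]$ by regular sequences, so this complex is a resolution \cite[Thm~4]{Tate}. Hence $P_\bullet$ is a projective resolution of $\Oscr$.

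Thus $\Ext^*_\Cscr(\Oscr,\Ch_U\Oscr)$ is computed by the algebraic \v Cech--Cartan complex of $\pi^{-1}(U)$. Filter it by $q$ and apply Grothendieck's comparison theorem for de Rham cohomology. This shows that it is quasi-isomorphic to the $C^\infty$ Cartan complex for a maximal compact subgroup of $G$. Its cohomology is therefore $H^*_G(\pi^{-1}(U))$, which is $H^*(U)$ since the stabilizers are finite.
\end{proof}

\section{Specific quotients}
In this section we deduce the statements in \S\ref{s:applications} from Theorems \ref{t:main} and \ref{t:local}. Those theorems are proved in \S\ref{s:isolated}--\S\ref{s:generalcase}.

\subsection{Proof of Corollaries \ref{c:simple} and \ref{c:adjoint}}\label{s:simple}
Schwarz has shown that each representation in Corollary \ref{c:simple} has a polynomial ring of invariants or is $2$-large. See \cite[Thm~11.9]{Sch95} for $\SL_2$ and \cite{Sch94} for irreducible representations. In the first case $D(V\quot G)$ is a Weyl algebra. Otherwise the action is non-trivial and Theorem \ref{t:main} applies.

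Under the hypotheses of Corollary \ref{c:adjoint} the representation $\g^r$ is $2$-large \cite[Lemma~1.1, \S6]{Sch14}. It is the slice representation of $G^r$ at $(1,\ldots,1)$. So Theorem \ref{t:local} applies to both quotients.

\subsection{Proof of Corollary \ref{c:toric}}\label{s:toric}
By Cox's construction \cite{Cox} we have $Z=(V\quot G)\times(\CC^*)^t$, where $G$ is diagonalizable and the coordinates of $V$ are indexed by the extremal rays of the cone. The group $G$ is finite exactly when $Z$ is simplicial. Points with at most one vanishing coordinate belong to $V_\pr$. If $I$ is the set of vanishing coordinates of a point, then its stabilizer has dimension $r=|I|-e$, where $e$ is the dimension of the span of the rays in $I$. If $r\ge1$ then $e\ge2$, so $|I|\ge r+2$. Thus the action on $V\times(\CC^*)^t$ is $2$-large and Theorem \ref{t:main} applies.

\subsection{Proof of Corollary \ref{c:classical}}\label{s:classical}
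By the fundamental theorems of invariant theory, the four varieties are the quotients of
\[
(\GL_m,(\CC^m)^k\oplus(\CC^{m*})^l),\quad(\mathrm O_m,(\CC^m)^k),\quad(\Sp_{2m},(\CC^{2m})^k),\quad(\SL_m,(\CC^m)^k).
\]
In the last case we may assume $k\ge2m$. All four groups have positive dimension. Let $s$ be the codimension of the span of the vectors, and in the first case let $s'$ be that of the covectors. Then $V_\pr$ is the locus where $s=0$ (and $s'=0$). The other loci have the following invariants.
\[
\begin{array}{c|c|c}
G&\text{codimension}&\text{dimension of stabilizer}\\\hline
\GL_m&s(k-m+s)+s'(l-m+s')&ss'\\
\mathrm O_m&s(k-m+s)&s(s-1)/2\\
\Sp_{2m}&s(k-2m+s)&s(s+1)/2\\
\SL_m&s(k-m+s)&ms-1
\end{array}
\]
In each row the codimension exceeds the dimension of the stabilizer by at least two. So these representations are $2$-large and Theorem \ref{t:main} applies.

\section{Proofs of the main results: the isolated case}\label{s:isolated}
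In this section $V$ is as in Theorem \ref{t:periodic}, and we use the notation of \S\ref{s:equivariant} with $X=V$. Put
\[
n=\dim V,\qquad \Nscr=\pi^{-1}(0),\qquad U=Z-\{0\},\qquad \RG_0=\RG_{\{0\}}.
\]
We have $d=n-\dim G$. The set $Z-Z_\pr$ contains no divisor: such a divisor would be generically Cartier, so its preimage would contain a divisor. Since $0\notin Z_\pr$ it follows that $d\ge2$. The rings $R$, $D$ and $A$ are graded by the scaling action on $V$, and $(-)^\vee$ denotes the graded dual.

\subsection{Local duality}
\begin{lemma}\label{l:unique}
Let $M$ be a graded torsion free $R$-module which is invertible on $Z_\pr$. Then the $R$-action on $M$ extends in at most one way to a graded left $A$-action, and in at most one way to a graded right $A$-action.
\end{lemma}
\begin{proof}
If $f$ is homogeneous and $Z_f\subset Z_\pr$ then such an action extends to an action of $A_f=D(Z_f)$ on $M_f$. Given two actions, the two operators attached to a vector field $v$ differ by multiplication with $\alpha(v)$, where $\alpha$ is a regular one-form on $Z_\pr$. Since both actions are graded, $\alpha$ is invariant under scaling. The form $\pi^*\alpha$ extends to $V$, because $\codim(V-V_\pr)\ge2$. A regular one-form on $V$ which is invariant under scaling is zero, so $\alpha=0$. To conclude, note that $D(Z_f)$ is generated by functions and vector fields and that $M\subset M_f$.
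\end{proof}

Let $\epsilon=\det\g$. This character is trivial on the identity component of $G$ and satisfies $\epsilon^2=1$. Consider the right $D$-module $\Omega_V=\Omega^n(V)\otimes\epsilon$ and put
\[
\omega=\Omega_V^G,\qquad\Delta=\Omega_V^\vee,\qquad\delta=\Delta^G=\omega^\vee .
\]
A vector field acts on $\Omega^n(V)$ from the right as minus the Lie derivative. Hence $\omega$ is a right $A$-module and $\Delta\in\Cscr$. As a $D$-module, $\Delta$ is the simple module supported at the origin.

\begin{proposition}\label{p:duality}
There are isomorphisms
\[
\RG_0R\cong\delta[-d],\qquad\RG_0\omega\cong R^\vee[-d]
\]
in the derived categories of left and of right $A$-modules respectively.
\end{proposition}
\begin{proof}
Contraction with $\det\g$ identifies the restriction of $\omega$ to $Z_\pr$ with the canonical bundle. The complements of $V_\pr$ and $Z_\pr$ have codimension at least two, so $\omega$ is the canonical module of $R$. The ring $R$ is Cohen--Macaulay \cite{HR}. By graded local duality, both complexes have cohomology only in degree $d$, and
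\[
H^d(\RG_0R)^\vee\cong\omega,\qquad H^d(\RG_0\omega)^\vee\cong R
\]
as graded $R$-modules, up to a shift of the grading. All four modules are graded $A$-modules. The isomorphisms are $A$-linear by Lemma \ref{l:unique}.
\end{proof}

\begin{proposition}\label{p:shift}
For all $i$ one has $\Ext^i_A(R,\RG_0R)\cong\Ext_A^{i-2d}(R,R)$.
\end{proposition}
\begin{proof}
A Hermitian form invariant under a maximal compact subgroup gives an antilinear isomorphism $V\to V^*$, which is equivariant for an antiholomorphic involution of $G$. So $V^*$ satisfies the same hypotheses as $V$. Denote the objects attached to $V^*$ by a prime.

Let $(x_i)$ and $(y_i)$ be dual coordinates on $V$ and $V^*$. The rule $x_i\mapsto\partial/\partial y_i$, $\partial/\partial x_i\mapsto y_i$ defines a $G$-equivariant anti-isomorphism $D\to D'$ which sends $\tau(\xi)$ to $-\tau'(\xi)$. It therefore identifies left $A$-modules with right $A'$-modules. Under this identification $\CC[V]$ corresponds to $\CC[V^*]^\vee$. Moreover $\Delta$ corresponds to $\Omega_{V^*}$, since both are generated by a vector of weight $\det V\otimes\epsilon$ which is killed by all $x_i$. Hence $R$ corresponds to $R'^\vee$ and $\delta$ corresponds to $\omega'$.

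Every element of $R'^\vee$ is killed by a power of the augmentation ideal of $R'$. Using \eqref{e:torsion} and Proposition \ref{p:duality} for $V^*$, and computing with right $A'$-modules, we find
\begin{align*}
\Ext^j_A(R,\delta)&=\Ext^j_{A'}(R'^\vee,\omega')=\Ext^j_{A'}(R'^\vee,\RG_0\omega')\\
&\cong\Ext^{j-d}_{A'}(R'^\vee,R'^\vee)=\Ext^{j-d}_A(R,R).
\end{align*}
It remains to use $\RG_0R\cong\delta[-d]$.
\end{proof}

\subsection{Degenerating an orbit}
By the Luna slice theorem $U$ has finite quotient singularities. So the link $L=U/\RR_{>0}$ is a compact connected oriented rational homology manifold of dimension $2d-1$, and $U\cong L\times\RR$. In particular
\begin{equation}\label{e:link}
H^i(U)=0\qquad\text{for }i\ge2d.
\end{equation}
The next proposition is where the hypothesis $\dim G>0$ is essential.

\begin{proposition}\label{p:boundary}
The connecting map
\[
\partial:\Ext_A^{2d-1}(R,\Ch_UR)\to\Ext_A^{2d}(R,\RG_0R)
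\]
associated to \eqref{e:triangle} is zero.
\end{proposition}
\begin{proof}
Let $C^\circ$ be the $\CC^*$-orbit of a point of $Z_\pr$ and let $C=C^\circ\cup\{0\}$ be its closure. Put
\[
S^\circ=\pi^{-1}(C^\circ),\qquad S=\overline{S^\circ},\qquad Y=S-S^\circ=S\cap\Nscr .
\]
Then $S^\circ$ is smooth of pure codimension $d-1$ in $V$, and $\codim Y\ge d$. Choose a homogeneous $f\in R$ of positive degree which does not vanish on $C^\circ$. Then $Y=S\cap\{f=0\}$.

The local cohomology modules of $\Oscr$ along $S$ and $Y$ are holonomic and belong to $\Cscr$. Put $B=H^{d-1}_S(\Oscr)$. There is an exact sequence
\[
0=H^{d-1}_Y(\Oscr)\to B\to B_f\to H^d_Y(\Oscr).
\]
Put $Q=B_f/B\subset H^d_Y(\Oscr)$. Since $B$ is supported on $S$, we have $\Ch_UB\cong B_f$ and $\RG_0B\cong Q[-1]$.

\medskip\noindent\emph{Step 1.}
The complex of local cohomology of $\Oscr$ along $S$ starts in degree $d-1$. Hence $\Ext^i_D(B,\Oscr)=0$ for $i<d-1$, and $\Ext_D^{d-1}(B,\Oscr)=\Hom_D(B,B)$. By Lemma \ref{l:lowest} the identity of $B$ defines a morphism $\gamma:B\to\Oscr[d-1]$ in the derived category of $\Cscr$. Applying \eqref{e:triangle} to $\gamma$ gives a commutative square
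\begin{equation}\label{e:square}
\begin{array}{ccc}
\Ext^d_\Cscr(\Oscr,B_f)&\longrightarrow&\Ext^d_\Cscr(\Oscr,Q)\\
\big\downarrow&&\big\downarrow\\
\Ext^{2d-1}_\Cscr(\Oscr,\Ch_U\Oscr)&\longrightarrow&\Ext^{2d}_\Cscr(\Oscr,\RG_0\Oscr)
\end{array}
\end{equation}
whose right vertical arrow is induced by a morphism $\beta:Q\to\RG_0\Oscr[d]$.

\medskip\noindent\emph{Step 2.}
We claim that the left vertical arrow is surjective. After forgetting $G$, the functor $\RG_C\Ch_U$ is local cohomology on $V-\Nscr$ with support in $S^\circ$. As $S^\circ$ is smooth of codimension $d-1$, this functor sends $\gamma$ to an isomorphism. So $\Ch_U\gamma$ fits in a distinguished triangle
\[
B_f[1-d]\to\Ch_U\Oscr\to\Ch_{Z-C}\Oscr\to .
\]
By Lemma \ref{l:derham} the cokernel of our arrow embeds in $H^{2d-1}(Z-C)$. Now $Z-C$ is homotopy equivalent to the complement of a circle in $L$. This complement has no compact connected component, so its cohomology in degree $2d-1$ vanishes by Poincar\'e duality.

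\medskip\noindent\emph{Step 3.}
Let $Q_0$ be the socle of $Q$ in $\Cscr$. If $Y'\subset Y$ is closed of codimension $>d$ in $V$ then
\[
\Gamma_{Y'}H^d_Y(\Oscr)=H^d_{Y'}(\Oscr)=0.
\]
Hence each simple summand of $Q_0$ has support of codimension exactly $d$, that is, of dimension $\dim G>0$. None of these summands is isomorphic to $\Delta$. By Lemma \ref{l:simple} we obtain
\begin{equation}\label{e:nohom}
\Hom_A(Q_0^G,\delta)=0.
\end{equation}

We also claim that $Q/Q_0$ is supported in codimension $>d$. Let $Y_1$ be an irreducible component of the support of $Q$ which has codimension $d$. Then $\Gamma_{GY_1}Q$ is non-zero, so it contains a simple subobject, and the support of this subobject is $GY_1$. Near a general point of $Y_1$ the variety $Y$ is smooth, and $H^d_Y(\Oscr)$ is a simple $D$-module there by Kashiwara's theorem. So $Q_0$ and $Q$ agree near such a point, which proves the claim.

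By Lemma \ref{l:vanishing} below and Lemma \ref{l:lowest} we get $\Ext^d_\Cscr(\Oscr,Q/Q_0)=0$. Hence $\Ext^d_\Cscr(\Oscr,Q_0)\to\Ext^d_\Cscr(\Oscr,Q)$ is surjective.

\medskip\noindent\emph{Step 4.}
Let $x\in\Ext_A^{2d-1}(R,\Ch_UR)$. By Lemma \ref{l:derham} it is obtained by taking invariants from an element of the lower left corner of \eqref{e:square}. By Steps 2 and 3 the image of that element in the lower right corner is a composition
\[
\Oscr\to Q_0[d]\xrightarrow{\ \beta[d]\ }\RG_0\Oscr[2d].
\]
Taking invariants and using Proposition \ref{p:duality}, we see that $\partial x$ is a composition $R\to Q_0^G[d]\to\delta[d]$. The second arrow is zero by \eqref{e:nohom}.
\end{proof}

\subsection{Proof of Theorem \ref{t:periodic}}
Put $E^i=\Ext_A^i(R,R)$, and recall that $A=D(Z)$ by Theorem \ref{t:schwarz}. Apply $\Ext_A^*(R,-)$ to the triangle $\RG_0R\to R\to\Ch_UR\to$. By Proposition \ref{p:shift} and Lemma \ref{l:derham} we obtain an exact sequence
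\[
\cdots\to E^{i-2d}\to E^i\to H^i(U)\xrightarrow{\ \partial\ }E^{i+1-2d}\to\cdots .
\]
For $i<2d-1$ the target of $\partial$ is zero. For $i>2d-1$ its source is zero by \eqref{e:link}. For $i=2d-1$ it vanishes by Proposition \ref{p:boundary}. So for every $i$ there is a short exact sequence
\[
0\to E^{i-2d}\to E^i\to H^i(U)\to0,
\]
and the theorem follows by induction on $i$.\qed

\begin{remark}
Let $G=\CC^*$ act on $\CC^4$ with weights $1,1,-1,-1$. Then $Z$ is the three-dimensional quadric cone and $L=S^2\times S^3$. The theorem gives
\[
\sum_i\dim\Ext^i_{D(Z)}(R,R)\,t^i=\frac{(1+t^2)(1+t^3)}{1-t^6}=\frac{1+t^2}{1-t^3}.
\]
\end{remark}

\section{Proofs of the main results: the general case}\label{s:generalcase}
\subsection{A local invariant}
Let $Z$ be an affine variety and let $z\in Z$ have maximal ideal $\mathfrak m_z$. Let $I_z$ be the space of linear forms on $\CC[Z]$ which vanish on some power of $\mathfrak m_z$. It is a right $D(Z)$-module by precomposition. Put
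\[
T_i(Z,z)=\Tor_i^{D(Z)}(I_z,\CC[Z]).
\]
We call $(Z,z)$ \emph{unbounded} if $T_i(Z,z)\ne0$ for infinitely many $i$. In that case $\CC[Z]$ has infinite flat dimension over $D(Z)$.

\begin{lemma}\label{l:local}
\begin{enumerate}
\item The spaces $T_i(Z,z)$ are invariant under \'etale equivalence.
\item If $(Z,z)$ is unbounded then so is $(\CC^s\times Z,(0,z))$.
\item If $V$ is as in Theorem \ref{t:periodic} then $(V\quot G,0)$ is unbounded.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $(Z',z')\to(Z,z)$ be an \'etale map of affine varieties. Differential operators extend uniquely along it, and $D(Z')=\CC[Z']\otimes_{\CC[Z]}D(Z)$ (see e.g.\ \cite{Masson}). So $D(Z')$ is a flat right $D(Z)$-module and $D(Z')\otimes_{D(Z)}\CC[Z]=\CC[Z']$. Since the completed local rings agree, $I_{z'}\cong I_z$ as right $D(Z)$-modules. The claim follows by flat base change.

(2) The ring of differential operators and both modules decompose as tensor products. By the K\"unneth formula it is enough to note that $T_0(\CC^s,0)=\CC$.

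(3) Let $\hat R=\prod_kR_k$ be the full linear dual of $I_0=R^\vee$. The dual of $T_i(V\quot G,0)$ is $\Ext^i_A(R,\hat R)$. Since $A$ is noetherian, $R$ has a resolution by finitely generated graded free $A$-modules. Using it we see that $\Ext^i_A(R,\hat R)$ is the product of the homogeneous components of $\Ext^i_A(R,R)$. By Theorem \ref{t:periodic} this is non-zero whenever $i\ge0$ is a multiple of $2d$.
\end{proof}

\begin{lemma}\label{l:slice}
Let $X$ be $2$-large and let $x\in X$ have closed orbit. Put $H=G_x$, let $N$ be the slice representation at $x$, and write $N=N^H\oplus N_1$ as $H$-representations. Then $N$ and $N_1$ are faithful and $2$-large.
\end{lemma}
\begin{proof}
By \cite{Luna} there is an affine slice $S$ with strongly \'etale maps $G\times^HS\to X$ and $S\to N$, the latter sending $x$ to $0$. Such maps preserve stabilizers, closedness of orbits and codimensions. Hence the inequalities of Definition \ref{d:large} hold in a neighborhood of $0\in N$. The loci involved are cones, so the inequalities hold on all of $N$. In particular $N_\pr\neq\emptyset$, so $N$ is faithful. Finally, each of these loci is the product of $N^H$ with the corresponding locus in $N_1$.
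\end{proof}

\subsection{Proof of Theorem \ref{t:local}}\label{s:prooflocal}
Let $Z'$ be a common affine \'etale neighborhood of $(Z,z)$ and $(V\quot G,0)$. Among the points of $V$ with closed orbit and infinite stabilizer, choose a point $v$ whose stabilizer $H$ is minimal under inclusion. Such points exist, the origin being one. After scaling $v$ we may assume that $\pi(v)$ lies in the image of $Z'$, which is an open neighborhood of $0$.

Let $N=N^H\oplus N_1$ be the slice representation at $v$. By Lemma \ref{l:slice}, $N_1$ is a $2$-large representation of $H$. The stabilizer of a non-zero point of $N_1$ with closed orbit is a proper subgroup of $H$. By scaling and the slice theorem, it is also the stabilizer of a point of $V$ with closed orbit. So it is finite by the choice of $H$. Every orbit outside the nullcone of $N_1$ has a non-zero closed orbit in its closure, and therefore has dimension $\dim H$. Thus $(H,N_1)$ satisfies the hypotheses of Theorem \ref{t:periodic}.

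By Lemma \ref{l:local}(2),(3) the pointed variety $(N^H\times N_1\quot H,0)$ is unbounded. It is \'etale equivalent to $(V\quot G,\pi(v))$, and hence, through $Z'$, to $(Z,z_1)$ for some $z_1\in Z$. By Lemma \ref{l:local}(1), $(Z,z_1)$ is unbounded.\qed

\subsection{Proof of Theorem \ref{t:main}}\label{s:proofmain}
The implication (1)$\Rightarrow$(2) is trivial, and (3)$\Rightarrow$(1) follows from Theorem \ref{t:schwarz} and Lemma \ref{l:finite}. Assume that (3) fails. Then there is a point $x$ with closed orbit and infinite stabilizer $H$. The slice representation $N$ at $x$ is $2$-large by Lemma \ref{l:slice}, and $(Z,\pi(x))$ is \'etale equivalent to $(N\quot H,0)$. So (2) fails by Theorem \ref{t:local}.\qed

\appendix
\section{De Rham cohomology and supports}
For completeness we prove the following standard fact.

\begin{lemma}\label{l:vanishing}
Let $D=D(\CC^n)$, let $\Oscr=\CC[x_1,\ldots,x_n]$, and let $M$ be a $D$-module supported on a closed subset of codimension $\ge c$. Then $\Ext^i_D(\Oscr,M)=0$ for $i<c$.
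\end{lemma}
\begin{proof}
We may assume $M\neq0$, so that $c\le n$. The groups in question are the Koszul cohomology groups of $\partial_1,\ldots,\partial_n$ acting on $M$. By Noether normalization we may choose linear coordinates such that, for $j\le c$, every element of $M$ is killed by a polynomial in $\CC[x_{c+1},\ldots,x_n][x_j]$ which is monic in $x_j$.

Assume $c\ge1$. If $\partial_1m=0$ and $Fm=0$ for a polynomial $F$, then also $(\partial F/\partial x_1)m=0$. Taking $F$ monic in $x_1$ and iterating, we get $m=0$. So $\partial_1$ is injective on $M$. The quotient $M/\partial_1M$ is a module over the Weyl algebra in $x_2,\ldots,x_n$, and it has the same property for $2\le j\le c$. By induction $\partial_j$ is injective on $M/(\partial_1,\ldots,\partial_{j-1})M$ for all $j\le c$. This implies the vanishing of the Koszul cohomology in degrees $<c$.
\end{proof}

\begin{thebibliography}{99}
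\bibitem{BL} J.~Bernstein and V.~Lunts, \emph{Localization for derived categories of $(\mathfrak g,K)$-modules}, J. Amer. Math. Soc. \textbf{8} (1995), 819--856.
\bibitem{Chase} S.~U. Chase, \emph{On the homological dimension of algebras of differential operators}, Comm. Algebra \textbf{1} (1974), 351--363.
\bibitem{Cox} D.~A. Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. \textbf{4} (1995), 17--50.
\bibitem{FMS} E.~Faber, G.~Muller and K.~E. Smith, \emph{Non-commutative resolutions of toric varieties}, Adv. Math. \textbf{351} (2019), 236--274.
\bibitem{HR} M.~Hochster and J.~L. Roberts, \emph{Rings of invariants of reductive groups acting on regular rings are Cohen--Macaulay}, Adv. Math. \textbf{13} (1974), 115--175.
\bibitem{HS} T.~J. Hodges and S.~P. Smith, \emph{On the global dimension of certain primitive factors of the enveloping algebra of a semi-simple Lie algebra}, J. London Math. Soc. (2) \textbf{32} (1985), 411--418.
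\bibitem{Levasseur} T.~Levasseur, \emph{Anneaux d'op\'erateurs diff\'erentiels}, Lecture Notes in Math. \textbf{867}, Springer, 1981, 157--173.
\bibitem{LS} T.~Levasseur and J.~T. Stafford, \emph{Rings of differential operators on classical rings of invariants}, Mem. Amer. Math. Soc. \textbf{81} (1989), no.~412.
\bibitem{Luna} D.~Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'em. \textbf{33} (1973), 81--105.
\bibitem{Masson} G.~M\'asson, \emph{Rings of differential operators and \'etale homomorphisms}, Ph.D. thesis, MIT, 1991.
\bibitem{Mont} S.~Montgomery, \emph{Fixed rings of finite automorphism groups of associative rings}, Lecture Notes in Math. \textbf{818}, Springer, 1980.
\bibitem{MVdB} I.~M. Musson and M.~Van den Bergh, \emph{Invariants under tori of rings of differential operators and related topics}, Mem. Amer. Math. Soc. \textbf{136} (1998), no.~650.
\bibitem{Roos} J.-E. Roos, \emph{D\'etermination de la dimension homologique globale des alg\`ebres de Weyl}, C. R. Acad. Sci. Paris S\'er. A \textbf{274} (1972), 23--26.
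\bibitem{Sch94} G.~W. Schwarz, \emph{Differential operators on quotients of simple groups}, J. Algebra \textbf{169} (1994), 248--273.
\bibitem{Sch95} G.~W. Schwarz, \emph{Lifting differential operators from orbit spaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{28} (1995), 253--305.
\bibitem{Sch14} G.~W. Schwarz, \emph{Lifting automorphisms of quotients of adjoint representations}, J. Lie Theory \textbf{24} (2014); arXiv:1301.6300.
\bibitem{SS} S.~P. Smith and J.~T. Stafford, \emph{Differential operators on an affine curve}, Proc. London Math. Soc. (3) \textbf{56} (1988), 229--259.
\bibitem{Tate} J.~Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. \textbf{1} (1957), 14--27.
\bibitem{VdB} M.~Van den Bergh, \emph{Local cohomology of modules of covariants}, Adv. Math. \textbf{144} (1999), 161--220.
\end{thebibliography}
\end{document}
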